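\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Bb}{\overline{B}}
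\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\im}{im}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Good reduction of generalized Kummer surfaces]{Good reduction of generalized Kummer surfaces, including the supersingular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a K3 surface that resolves the quotient of an abelian surface $A$ by a finite group. For cyclic groups of order $3$, $4$ and $6$, Zhao determined when $X$ has good reduction at a prime dividing the order, assuming that $A$ has good ordinary reduction. We remove this assumption, and in particular settle the supersingular case. There the Galois action on the N\'eron--Severi group of the reduction of $A$ gives a new obstruction. We deduce the result from a lattice criterion that holds for every group, cyclic or not.
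\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

The following notation is used in all sections.
\[\begin{array}{ll}
\cO_K & \mbox{a Henselian DVR whose fraction field $K$ has characteristic $0$}\\
k & \mbox{its residue field, perfect of characteristic $p>0$}\\
\Kb,\ \kb,\ G_K & \mbox{an algebraic closure of $K$, its residue field, its Galois group}\\
W & \mbox{the ring of Witt vectors of $\kb$}\\
\ell & \mbox{a prime different from $p$}\\
\zeta_n,\ \omega,\ i & \mbox{primitive roots of unity of order $n$, $3$, $4$}\\
\DD & \mbox{the covariant Dieudonn\'e module}
\end{array}\]
\begin{enumerate}
\item A \emph{root} is a vector of square $-2$. Root lattices are negative definite, $U$ is the hyperbolic plane, and $N(c)$ is $N$ with its form multiplied by $c$.
\item A vector with finite $G_K$-orbit is \emph{traceless} if its orbit has sum $0$. For this it suffices that its orbit under one element of $G_K$ has sum $0$.
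\item If $H$ is a finite group of points on the generic fibre of an abelian scheme, $\spe(H)$ is the geometric special fibre of its schematic closure.
\end{enumerate}

\section{Introduction}

Let $G$ be a finite group of automorphisms of an abelian surface $A/K$ for which the minimal resolution $X=\Kum(A,G)$ of $A/G$ is a K3 surface. By Katsura \cite{Kat87}, $G$ is cyclic of order $2$, $3$, $4$ or $6$, or is one of $Q_8$, $Q_{12}$, $\mathrm{SL}_2(\F_3)$. We ask whether $X$ has good reduction, that is, whether it is the generic fibre of a smooth proper algebraic space over $\cO_K$. The difficulty lies in the wild case, where $p$ divides $|G|$.

For $|G|=p=2$, Lazda and Skorobogatov \cite{LS23} answered the question when $A$ has good non-supersingular reduction, and Matsumoto \cite{Mat23} proved potential good reduction in the supersingular case.

Suppose now that $G=\langle\tau\rangle$ has order $n\in\{3,4,6\}$ and that $p\mid n$. Put $\alpha=2$ if $p=2$, and let $\alpha\in\Z[\tau]$ be a square root of $-3$ if $p=3$. Let
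\[
V=A[\alpha](\Kb).
\]
Thus for $p=3$ the group $V$ is the kernel of $1-\tau$ if $n=3$, and of $1-\tau^2$ if $n=6$. The closest earlier result is the following.

\begin{thm}[{Zhao \cite[Theorem 1.2]{Zha26}}]\label{zhao}
Assume that $A$ has good ordinary reduction, and let $V^\circ\subset V$ be the kernel of reduction. Then $X$ has good reduction exactly under the following conditions.
\begin{enumerate}
\item For $p=3$: $\omega\in K$, and $V^\circ$ has a $G_K$-stable complement.
\item For $n=4$: $i\in K$, $G_K$ acts trivially on $A[1-\tau](\Kb)$, and $V^\circ$ has a $G_K\times\langle\tau\rangle$-stable complement.
\item For $n=6$ and $p=2$: $V^\circ$ has a $G_K$-stable complement.
\end{enumerate}
\end{thm}

Zhao leaves the supersingular case open. In that case the quotient of the special fibre by $G$ is not birational to a K3 surface \cite{Gon26}, so no simultaneous resolution of the quotient model is available.

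We give a criterion with no hypothesis on $A$. If $H^2(X_{\Kb},\Q_\ell)$ is unramified, as it must be for good reduction, then $A_{\Kb}$ extends to an abelian scheme $\cA$ over $\cO_{\Kb}$ (Lemma \ref{unramified}). Let $\Ab$ be its special fibre. The group $G_K$ acts on $\NS(\Ab)$, and a class $v\in\NS(\Ab)$ defines $\phi_v:\Ab\to\Ab^\vee$. The next two definitions replace the connected-\'etale sequence.

\begin{defn}[Orders $3$ and $6$]\label{def36}
For $P\in V$, let $\nu(P)\in[0,\infty]$ be the valuation of the ideal of $\cO_{\Kb}$ along which $P$ meets the zero section of $\cA$. Put
\[
V^\circ=\{P\in V:\nu(P)>\min\nolimits_V\nu\}.
\]
Let $Z\subset\Ab[\alpha]$ be the subgroup scheme generated by the $\spe\langle P\rangle$ with $P\in V\setminus V^\circ$.
\end{defn}

The subgroup $V^\circ$ is an analogue of the canonical subgroup of Lubin \cite{Lub79}, and it may be zero. For order $4$ we compare $A$ with a fixed surface instead.

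\begin{defn}[Order $4$]\label{def4}
Let $\cB/\cO_{\Kb}$ be the square of the elliptic curve with complex multiplication by $\Z[i]$, let $\Bb$ be its special fibre, and let $\tau$ act on $\cB$ as $(i,i)$. Choose a $\tau$-equivariant isomorphism $\iota:V\to\cB[2](\Kb)$, and put
\[
\Gamma=\spe(\text{graph of }\iota)\subset\Ab[2]\times\Bb[2].
\]
Let $V^\circ$ be the largest $\tau$-stable subgroup of $V$ with $0\times\spe(\iota V^\circ)\subset\Gamma$.

A $\tau$-invariant divisor class $v$ on $\Ab$ or $\Bb$ gives an alternating form $c_1(v)$ on the Dieudonn\'e module. The value $h_v(m)=c_1(v)(m,\tau m)$ modulo $4$ depends only on $m$ modulo $2$. We say that $v\in\NS(\Ab)^\tau$ \emph{matches} $w\in\NS(\Bb)^\tau$ if
\[
h_v(m)\equiv h_w(m')\pmod 4\qquad\text{for all }(m,m')\in\DD(\Gamma).
\]
For $0\neq x\in A[1-\tau](\Kb)$, let $w_x\in\NS(\cB_{\Kb})^\tau$ be any class with the following property. For $P\in\cB[4](\Kb)$, the Weil pairing $e_4(P,\phi_{w_x}\tau P)$ is $-1$ if $2(1-\tau)P=\iota x$, and is $1$ otherwise. Such classes exist by Section \ref{order4 at p}.
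\end{defn}

\begin{thm}\label{main}
Let $A$ be any abelian surface over $K$. Let $\tau$ be an automorphism of order $n\in\{3,4,6\}$, with $p\mid n$, such that $X=\Kum(A,\langle\tau\rangle)$ is a K3 surface. Then $X$ has good reduction if and only if $H^2(X_{\Kb},\Q_\ell)$ is unramified and the conditions \textup{(a)} and \textup{(b)} below hold. In \textup{(b)}, $v$ ranges over $\NS(\Ab)^\tau$.
\begin{enumerate}
\item Order $3$, $p=3$.
\begin{enumerate}
\item If $V^\circ\neq0$, then $\omega\in K$ and $V^\circ$ has a $G_K$-stable complement in $V$.
\item No traceless $v$ satisfies $v^2=-6$ and $Z\subset\ker\phi_v$.
\end{enumerate}
\item Order $4$, $p=2$.
\begin{enumerate}
\item If $V^\circ\neq0$, then $i\in K$, $G_K$ acts trivially on $A[1-\tau](\Kb)$, and each non-zero $x\in V^\circ\cap A[1-\tau](\Kb)$ lies outside some $G_K\times\langle\tau\rangle$-stable subgroup of $V$ of order $4$.
\item No traceless $v$ with $v^2=-8$ matches $0$. If a traceless $v$ with $v^2=-4$ matches $w_x$, then the two $\tau$-orbits in $(1-\tau)^{-1}(x)$ are not $G_K$-conjugate.
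\end{enumerate}
\item Order $6$, $p=2$.
\begin{enumerate}
\item $V^\circ$ has a $G_K$-stable complement in $V$.
\item If $\Ab$ is supersingular, then $G_K$ acts trivially on $\NS(\Ab)^\tau$.
\end{enumerate}
\item Order $6$, $p=3$.
\begin{enumerate}
\item If $V^\circ\neq0$, then $\omega\in K$ and $V^\circ$ has a $G_K$-stable complement in $V$.
\item If a traceless $v$ satisfies $v^2=-6$ and $Z\subset\ker\phi_v$, then the two $\tau$-orbits of points $P\in\Ab[2](\kb)$ with $e_2(P,\phi_v\tau P)\neq1$ are not $G_K$-conjugate.
\end{enumerate}
\end{enumerate}
Condition \textup{(b)} always holds if $\Ab$ is ordinary. If $A$ has good reduction, then $H^2(X_{\Kb},\Q_\ell)$ is unramified if and only if inertia fixes $\zeta_n$ and acts on $V$ through $\langle\tau\rangle$.
\end{thm}

This contains Theorem \ref{zhao} (Remark \ref{recover}). By the Hodge index theorem, only finitely many classes $v$ have to be tested. Condition (b) is needed in each of the four cases: in contrast to the ordinary situation, the group scheme $\cA[\alpha]$ over $\cO_K$ does not determine whether $X$ has good reduction (Example \ref{new obstruction}). Nor can one always arrange good reduction of $A$ by a twist that preserves $X$ (Example \ref{no twist}).

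For arbitrary $G$, Definition \ref{lattice} gives a lattice $N(A,G)$. It is glued from $\NS(\Ab)^G$ and the exceptional curves of $X$, using the Breuil--Kisin module of $A$, and it involves no model of $X$.

\begin{thm}\label{general}
Let $G$ and $p$ be arbitrary, and let $X=\Kum(A,G)$ be a K3 surface.
\begin{enumerate}
\item If $A$ has potential good reduction, then $X$ has good reduction over $K(A[12])$, and the geometric special fibre has N\'eron--Severi lattice $N(A,G)$.
\item $X$ has good reduction over $K$ if and only if $H^2(X_{\Kb},\Q_\ell)$ is unramified and $N(A,G)$ has no traceless root.
\end{enumerate}
\end{thm}

Theorem \ref{main} is obtained by listing the roots of $N(A,G)$ that can be traceless. For the other groups we leave the criterion in lattice form.

As in \cite{LS23,Zha26}, the descent to $K$ rests on the work of Chiarellotto, Lazda and Liedtke \cite{CLL19}. The difference is that we never write down the reduction of $X$, but recover its lattice from integral $p$-adic Hodge theory. Breuil--Kisin modules were used in a similar way by Ito \cite{Ito} for K3 surfaces with complex multiplication.

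\section{Preliminaries}

\subsection{Good reduction and roots}

We use \cite{CLL19} in the following form.

\begin{prop}\label{chamber}
Let $X/K$ be a K3 surface with potential good reduction and with $H^2(X_{\Kb},\Q_\ell)$ unramified. Then $X$ has a smooth model $\cX$ over a finite unramified extension with the following properties. The lattice $\NS(\cX_{\kb})\subset H^2(X_{\Kb},\Q_\ell(1))$ is $G_K$-stable, and it has no traceless root if and only if $X$ has good reduction over $K$.
\end{prop}
\begin{proof}
Fix a polarization $\mathcal L$ of $X$. By \cite[Theorem 1.1 and \S\S1.6--1.8]{CLL19}, there is a model $\cX$ on which $\mathcal L$ specializes to a nef class and for which the following holds. Let $\Delta$ be the finite system of roots of $\NS(\cX_{\kb})$ orthogonal to $\mathcal L$. The Galois action of the canonical reduction preserves the Weyl chamber $C$ of $\Delta$ given by the $(-2)$-curves. The Galois action coming from $X$ is its twist by a cocycle $a_\sigma$ with values in the Weyl group. Finally, $X$ has good reduction if and only if $a_\sigma$ is a coboundary.

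The twisted action preserves the chamber $wC$ exactly when $a_\sigma\sigma(w)=w$ for all $\sigma$. So good reduction means that some chamber is preserved. In that case the conjugates of a positive root are positive, and no root of $\Delta$ is traceless. Conversely, if no root of $\Delta$ is traceless, a general invariant vector lies on no wall, and its chamber is preserved. It remains to note that every traceless root is orthogonal to $\mathcal L$.
\end{proof}

\subsection{The cohomology of generalized Kummer surfaces}

Let $q:A\dashrightarrow X=\Kum(A,G)$ be the quotient map. Singular cohomology refers to a complex embedding of a finitely generated field of definition. Let $S$ be the set of geometric exceptional curves of $X\to A/G$. Let $\Sigma$ be the lattice they span, and $\Pi$ its primitive closure in $\NS(X_{\Kb})$. Put $D=\Pi^*/\Pi$, and let $Q\subset H^2(A,\Z)^G$ be the image of $q^*$. Since $H^2(X,\Z)$ is unimodular, there is a surjection $\delta:Q\to D$ such that
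\begin{equation}\label{glue}
H^2(X,\Z)=\{(v,r)\in Q\oplus\Pi^*:\delta(v)=[r]\},\qquad (v,r)^2=\frac{v^2}{|G|}+r^2.
\end{equation}
The kernel $Q'$ of $\delta$ is the dual of $Q$ for the form $v^2/|G|$. For any prime $l$ we regard $Q_l=Q\otimes\Z_l$ as a submodule of $H^2(A_{\Kb},\Z_l(1))$. Then \eqref{glue} is $G_K$-equivariant.

Let $x\in A(\Kb)$ have stabilizer $G_x\neq1$, and let $\Sigma_x$ be the summand of $\Sigma$ over $q(x)$. The group $\Sigma_x^*/\Sigma_x$ is the local class group $\Hom(G_x,\Kb^\times)$, and the symmetries of the Dynkin diagram act faithfully on it. This determines the Galois action on $S$.

\begin{lem}\label{unramified}
If $H^2(X_{\Kb},\Q_\ell)$ is unramified, then $A$ has potential good reduction. If $A$ has good reduction, then $H^2(X_{\Kb},\Q_\ell)$ is unramified if and only if inertia acts trivially on $S$.
\end{lem}
\begin{proof}
As $G$ is symplectic, the orthogonal complement of $H^2(A,\Q)^G$ is spanned by divisor classes. Under the first hypothesis, inertia therefore has finite image on $H^2(A_{\Kb},\Q_\ell)=\wedge^2H^1$, hence on $H^1$. The N\'eron--Ogg--Shafarevich criterion gives the first assertion. The second follows from \eqref{glue}.
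\end{proof}

From now on $A$ has potential good reduction.

\subsection{Breuil--Kisin modules}

Let $L$ be a finite extension of the completion of $K^{\mathrm{nr}}$. We take it large enough that the models, torsion points and divisor classes under discussion are defined over it. Let $\fS=W[\![u]\!]$, and let $\fE$ be the $p$-adic completion of $\fS[1/u]$. The \emph{reduction} $\fM_W$ of an $\fS$-module $\fM$ is its base change along the map $\fS\to W$ that kills $u$ and is the Frobenius on $W$. We need two results.

\begin{enumerate}
\item \cite[Theorem 1.2.1]{Kis10} There is a covariant tensor functor $\fM$ from lattices $T$ in crystalline $G_L$-representations to finite free $\fS$-modules. The reduction $\fM(T)_W$ is naturally a lattice in $D_{\mathrm{cris}}(T[1/p])$. Moreover $\fM(T)\otimes\fE=\cM(T)$. Here $\cM$ is Fontaine's functor to \'etale $\varphi$-modules, which is an exact tensor functor on all finitely generated $\Z_p$-representations.
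\item \cite[Theorem 14.6]{BMS18} For an abelian scheme or a K3 surface over $\cO_L$, the crystalline comparison identifies $\fM(H^j_{\text{\'et}})_W$ with $H^j_{\mathrm{cris}}$ of the special fibre. See \cite[\S3.4 and \S11]{IIK21} for algebraic spaces, and for the compatibility with the de Rham comparison and with Chern classes.
\end{enumerate}

Freeness gives $\fM(T)=\fM(T)[1/p]\cap\cM(T)$. Consequently $\fM$ commutes with invariants under a finite group, and for $T'\subset T$ of finite index we have
\begin{equation}\label{kernel}
\fM(T')=\ker\big(\fM(T)\to\cM(T/T')\big).
\end{equation}

\begin{lem}\label{closure}
Let $\mathcal C/\cO_L$ be an abelian scheme with Tate module $T$, and let $\alpha$ be an endomorphism dividing $p$. Then $\fN=\fM(T)/\alpha\fM(T)$ is a $\kb[\![u]\!]$-lattice in $\cM(\mathcal C[\alpha](\overline L))$, with reduction $\DD(\mathcal C_{\kb}[\alpha])$. If $H\subset\mathcal C[\alpha](\overline L)$ is $G_L$-stable, then $\DD(\spe H)$ is the reduction of $\fN\cap\cM(H)$.
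\end{lem}
\begin{proof}
The first assertion follows from \eqref{kernel} with $T'=\alpha T$. Let $\mathcal H$ be the closure of $H$, and factor $\alpha$ as $\mathcal C\to\mathcal C/\mathcal H\to\mathcal C$. The second map identifies $T_p(\mathcal C/\mathcal H)$ with the preimage $T'\subset T$ of $H\subset T/\alpha T$. By \eqref{kernel}, $\fM(T')/\alpha\fM(T)=\fN\cap\cM(H)$. By (2), the reduction of this module is the cokernel of the map induced by $\mathcal C\to\mathcal C/\mathcal H$ on Dieudonn\'e modules. That cokernel is $\DD(\spe H)$.
\end{proof}

\subsection{The lattice $N(A,G)$}

By \eqref{kernel}, $\cM(D\otimes\Z_p)=D\otimes\fE$ contains the two $\fS$-modules
\[
\fD=\fM(Q_p)/\fM(Q'_p)\qquad\text{and}\qquad\fD'=D\otimes\fS.
\]
They differ in general. Let $\Lambda$ be the image of the diagonal map
\[
\fD\cap\fD'\longrightarrow\fD_W\oplus\fD'_W.
\]

\begin{defn}\label{lattice}
The lattice $N(A,G)$ has the form $v^2/|G|+r^2$, and consists of the pairs $(v,r)\in\NS(\Ab)^G\oplus\Pi^*$ such that
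\begin{enumerate}
\item for every $\ell\neq p$, we have $v\in Q_\ell$ and $\delta(v)=[r]$ in $D\otimes\Z_\ell$;
\item $c_1(v)\in\fM(Q_p)_W$, and its class $[v]\in\fD_W$ satisfies $([v],[r])\in\Lambda$.
\end{enumerate}
\end{defn}

\section{Computation of the roots}\label{computation}

In this section $G=\langle\tau\rangle$ has order $n\in\{3,4,6\}$ and $p\mid n$. We write $A[\beta]$ for the group of geometric points of $\ker\beta$. The ring $R=\Z[\tau]$ is isomorphic to $\Z[\zeta_n]$ \cite[\S2.1]{Zha26}, and $H_1(A,\Z)$ is free of rank $2$ over it. The prime $p$ does not split in $R$. So the $p$-rank of $\Ab$ is even, and $\Ab$ is ordinary or supersingular.

\subsection{Hermitian forms}

The lattices $\Pi$ were studied by Bertin \cite{Ber88}. We derive here the facts that we need. Regard $v\in H^2(A,\Z)^\tau$ as an alternating form on $H_1(A,\Z)=R^2$, and put $h_v(m)=v(m,\tau m)$. This identifies $H^2(A,\Z)^\tau$ with the group of Hermitian forms
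\begin{equation}\label{hermitian}
h(s,t)=as\bar s+\Tr(zs\bar t)+bt\bar t,\qquad a,b\in\Z,\ z\in R.
\end{equation}
The Pfaffian $\Pf(v)=v^2/2$ equals $z\bar z-ab$. The sign is forced by the signature, which is $(3,1)$ because $\tau$ is symplectic.

\begin{lem}\label{Q}
We have $Q=H^2(A,\Z)^\tau$, and $Q'$ consists of the forms whose values are all divisible by $n$.
\end{lem}
\begin{proof}
Let $X'\subset X$ be the complement of the exceptional curves. Since these form trees of rational curves, $H^2(X,\Z)\to H^2(X',\Z)$ is onto. Now $X'$ is the free quotient of the complement of a finite set in $A$. Also $H^2(G,H^1(A,\Z))$ and $H^3(G,\Z)$ vanish, as $G$ is cyclic and $H^1(A,\Z)^G=0$. So $H^2(X',\Z)\to H^2(A,\Z)^\tau$ is onto by the Hochschild--Serre spectral sequence. The dual of $Q$ for $v^2/n$ is defined by $a,b\in n\Z$ and $\Tr(zR)\subset n\Z$, which gives the second assertion.
\end{proof}

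Thus $D$ is the group of Hermitian forms modulo $n$. If $3\mid n$, its $3$-part is the space of quadratic forms on $A[\sqrt{-3}]\cong\F_3^2$. Its $2$-part consists of the Hermitian forms on $A[2]$, with values in $\Z/2$ if $n=6$ and in $\Z/4$ if $n=4$. As $H^2(X,\Z)$ is even,
\begin{equation}\label{pfaffian}
\Pf([r])\equiv-nr^2/2\pmod n\qquad(r\in\Pi^*).
\end{equation}

The module $\fM(T_pA)$ is free of rank $2$ over the regular ring $\fS\otimes R$, being a maximal Cohen--Macaulay module of that rank. By functoriality, $\fM(Q_p)$ is the module of Hermitian forms on it with values in $\fM(\Z_p(1))\cong\fS$. By \eqref{kernel}, $\fD$ is the module of these forms modulo $n$. They are functions on $\fN=\fM(T_pA)/\alpha$. In any basis, $\Pf$ is $z\bar z-ab$ times a unit of $\fS$.

\subsection{Short vectors of $\Pi^*$}

The singularities of $A_{\Kb}/\tau$ are as follows \cite[\S3]{Zha26}.
\begin{itemize}
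\item For $n=3$ there is an $A_2$ for each point of $V$.
\item For $n=4$ there is an $A_3$ for each point of $A[1-\tau]$, and an $A_1$ for each remaining $\tau$-orbit in $V$. We say that the orbit of $y$ \emph{lies over} $(1-\tau)y$. Two of the $A_1$ lie over each non-zero $x\in A[1-\tau]$.
\item For $n=6$ there is an $A_5$ at the origin, an $A_2$ for each of the four lines in $A[\sqrt{-3}]$, and an $A_1$ for each of the five $\F_4$-lines in $A[2]$.
\end{itemize}
The ends of each chain correspond to the eigenlines of $\tau$ on $\Lie A$, and we orient all chains accordingly. An element of $G_K$ preserves or reverses the orientations according as it fixes or inverts $\zeta_n$.

The group $\Sigma_x^*/\Sigma_x$ is also the first homology of the link of $q(x)$, which is $G_x\cong\Z/m$. The shortest vectors in the class $j$ have square $-j(m-j)/m$. For an $A_2$ with curves $E_x,E'_x$, the shortest vectors in one non-zero class are
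\begin{equation}\label{weights}
\mu_x=(E_x-E'_x)/3,\qquad \mu_x-E_x,\qquad \mu_x+E'_x.
\end{equation}
Their sum is $0$.

\begin{lem}\label{short}
The vectors $r\in\Pi^*\setminus\Sigma$ with $r^2\geq-2$ are the sums of shortest vectors in non-zero classes at the singular points listed below. In the last three rows the classes must have trivial product in $G$. For $n=4$, $x\neq0$ and $y$ are points of $A[1-\tau]$.
\[
\begin{array}{c|c|l|c}
n&\text{type}&\text{support}&r^2\\ \hline
3&\mathrm{3A}&\text{three $A_2$ on an affine line in $V$, equal classes}&-2\\ \hline
4&\mathrm{4A}&\text{the two $A_1$ over $x$}&-1\\
&\mathrm{4B}&\text{the $A_3$ at $y$ and $y+x$, both of class $2$}&-2\\
&\mathrm{4C}&\text{the four $A_1$ not over $x$}&-2\\
&\mathrm{4D}&\text{the $A_3$ at $y$ and $y+x$, equal odd classes; an $A_1$ over $x$}&-2\\ \hline
6&\mathrm{6A}&\text{two $A_1$}&-1\\
&\mathrm{6B}&\text{two $A_2$, opposite classes}&-4/3\\
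&\mathrm{6C}&\text{three $A_2$, or the $A_5$ and one $A_2$}&-2\\
&\mathrm{6D}&\text{four $A_1$, or the $A_5$ and one $A_1$}&-2\\
&\mathrm{6E}&\text{the $A_5$, one $A_2$ and one $A_1$}&-2
\end{array}
\]
\end{lem}
\begin{proof}
By duality on $X'$ and the homology sequence of its boundary, $\Pi^*/\Sigma$ is the kernel of $\bigoplus G_x\to H_1(X',\Z)$. The target is the abelianization of $H_1(A,\Z)\rtimes G$, namely $G\times A[1-\tau]$. So $(\tau^{c_x})_x$ lies in the kernel if and only if
\[
\sum c_x\equiv0\pmod n,\qquad\sum(1+\tau+\dots+\tau^{c_x-1})x=0.
\]
The second condition is empty for $n=6$. A non-zero class contributes at least $\frac12$ to $-r^2$ at an $A_1$, and $\frac23$ at an $A_2$. The minimal contributions are $\frac34,1$ at an $A_3$, and $\frac56,\frac43,\frac32$ at an $A_5$. The table lists the solutions with total at most $2$. Using a vector that is not shortest in its class adds at least $2$.
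\end{proof}

To a root $r$ of type 3A, 6C or 6D we attach a line $C(r)$ in $A[\sqrt{-3}]$ or $A[2]$. For type 3A it is the direction of the affine line. For the other types it is the line missing from the support or, if the $A_5$ occurs, the line present in the support. For $n=4$ and $0\neq x\in A[1-\tau]$, let $d_x\in D$ be the form $P\mapsto|\det(x,P)|^2$ on $V\cong(R/2)^2$.

\begin{lem}\label{classes}
The classes in $D$ of these vectors are as follows.
\begin{enumerate}
\item For types \textup{3A}, \textup{6C} and \textup{6D}, $[r]$ has order $3$, $3$ and $2$, and is a form with radical $C(r)$. For type \textup{6E} it has order $6$.
\item For type \textup{6A}, $[r]$ has order $2$, and is the non-degenerate form on $A[2]$ that is non-zero exactly on the two lines in the support. Every non-degenerate form occurs.
\item For $n=6$, the twelve vectors $\mu_x-\mu_y$ of type \textup{6B} map bijectively onto the forms on $A[\sqrt{-3}]$ with $\Pf\equiv1\pmod3$.
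\item For types \textup{4B} and \textup{4C} we have $[r]=d_x$, and for type \textup{4D} we have $2[r]=d_x$. For type \textup{4A}, $[r]$ takes the value $2$ on $(1-\tau)^{-1}(x)$ and $0$ elsewhere on $V$.
\end{enumerate}
\end{lem}
\begin{proof}
A root in $\Pi$ is effective up to sign, and orthogonal to the pullback of an ample class of $A/G$. So it lies in $\Sigma$, and the roots in the table have non-zero classes. The orders follow, because twice and three times a root of type 6E are congruent modulo $\Sigma$ to roots of types 6C and 6D. The group $\GL_2(R)$ acts on $X'$ by homeomorphisms preserving the orientation, and $\Pi^*/\Sigma\to D=Q/Q'$ is equivariant. We combine this with \eqref{pfaffian}.

(1) The form $[r]$ is non-zero and degenerate. It is fixed by the transvections along $C(r)$, and these preserve no other line.

(2) The form is non-degenerate. There are ten such forms on $\F_4^2$, each determined by the two lines on which it is non-zero. In $\mathrm{SL}_2(\F_4)$, the stabilizer of a pair of lines preserves no other pair.

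(3) There are twelve forms with $\Pf=1$, and $\GL_2(\F_3)$ permutes them transitively.

(4) The elements of order $2$ in $D$ have $a,b$ even. Those with $\Pf=0$ are the three $d_x$, and the transvection of $A[1-\tau]$ fixing $x$ singles out $d_x$. Twice a root of type 4D is congruent modulo $\Sigma$ to one of type 4B. The elements of order $2$ with $\Pf=2$ are twice the four non-degenerate quadratic forms on $V/(1-\tau)V\cong\F_2^2$. The three classes of type 4A are distinct, since their differences have type 4C. By equivariance they are the three split forms, indexed as stated.
\end{proof}

\subsection{The condition at $p$ for orders $3$ and $6$}

\begin{prop}\label{at p}
Let $n=3$ or $6$. For $v\in\NS(\Ab)^\tau$, we have $([v],0)\in\Lambda$ if and only if $Z\subset\ker\phi_v$. For $0\neq d\in D\otimes\Z_p$, we have $(0,d)\in\Lambda$ if and only if $V^\circ$ is non-zero and is the radical of $d$.
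\end{prop}
\begin{proof}
Let $g:V\otimes\kb[\![u]\!]\to\cM(V)=\fN[1/u]$ be the inclusion. For $0\neq P\in V$, write $g(P)=u^{e(P)}m_P$ with $m_P\in\fN$ primitive. By Lemma \ref{closure}, the reduction of $m_P$ spans $\DD(\spe\langle P\rangle)$. The same lemma for $\cA\times\cA$ shows that $e(P)<e(P')$ if and only if $\spe\langle(P,P')\rangle\subset\Ab\times0$.

This inclusion is also equivalent to $\nu(P)<\nu(P')$. Indeed, let $\xi,\xi'$ be Oort--Tate coordinates on the closures of $\langle P\rangle$ and $\langle P'\rangle$. They generate the ring of the closure of $\langle(P,P')\rangle$, and there $\xi'$ is $\xi$ times a constant of valuation $\nu(P')-\nu(P)$. Let $e=\min e(P)$, and let $g_0$ be the reduction of $u^{-e}g$. We have shown that
\[
V^\circ=V\cap\ker g_0,\qquad\DD(Z)=\im g_0.
\]
Note also that $Z\subset\ker\phi_v$ means that $\DD(Z)$ lies in the radical of $[v]$.

The identification $\fD[1/u]=\fD'[1/u]$ sends $h$ to $h'=c\cdot h\circ g$, where $c\in\kb(\!(u)\!)^\times$ accounts for the Tate twist. It preserves $\Pf$, which is perfect on both lattices. So its determinant is a unit.

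Suppose $p=3$. Choose bases of the source and target, both denoted $x,y$, in which $g=\operatorname{diag}(u^e,u^{e+s})$ with $s\geq0$. View $h$ and $h'$ as symmetric bilinear forms. Up to a common unit,
\[
h'(x,x)=u^{-s}h(x,x),\qquad h'(x,y)=h(x,y),\qquad h'(y,y)=u^sh(y,y).
\]
If $s=0$, then $g_0$ is bijective and $\Lambda$ is the graph of an isomorphism, so both assertions hold. If $s>0$, then $\im g_0=\kb x$ and $\ker g_0=\kb y$. Moreover $(h,0)\in\Lambda$ exactly when $h(x,\cdot)=0$, and $(0,h')\in\Lambda$ exactly when $h'(y,\cdot)=0$. The assertions follow, since the radical of $d$ is defined over $\F_3$.

Suppose $p=2$. The two eigenspaces of $\tau$ split $g$ as $g_1\oplus g_2$, and a Hermitian form is a pairing between the two eigenspaces. The complement of $Q_2$ in $H^2(A_{\Kb},\Z_2(1))$ is spanned by divisor classes, so it is a trivial $G_L$-module. Its Breuil--Kisin module consists of the alternating forms on the individual eigenspaces. Hence $c\det g_1$ and $c\det g_2$ are units. We may thus choose bases $x_j,y_j$ in which
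\[
g_j=\operatorname{diag}(u^{f-s_j},u^{f+s_j}),
\]
where $f,s_j\in\frac12\Z$ and, after renumbering, $s_1\geq s_2\geq0$. Up to a unit, passing from $h$ to $h'$ multiplies the values at
\[
(x_1,x_2),\quad(x_1,y_2),\quad(y_1,x_2),\quad(y_1,y_2)
\]
by $u^{-s_1-s_2}$, $u^{s_2-s_1}$, $u^{s_1-s_2}$, $u^{s_1+s_2}$ respectively. The case $s_1=0$ is like the case $s=0$ above. In the other cases we find:
\[
\begin{array}{c|c|c}
&s_1>s_2&s_1=s_2>0\\ \hline
\im g_0&\langle x_1\rangle&\langle x_1,x_2\rangle\\
\ker g_0&\langle y_1,x_2,y_2\rangle&\langle y_1,y_2\rangle\\
(h,0)\in\Lambda&h(x_1,\cdot)=0&h(x_1,\cdot)=h(\cdot,x_2)=0\\
(0,h')\in\Lambda&h'(y_1,\cdot)=0&h'(y_1,\cdot)=h'(\cdot,y_2)=0
\end{array}
\]
The first assertion follows. A non-zero Hermitian form $d$ on $V$ satisfies the condition in the last row exactly when its radical is an $\F_4$-line contained in $\ker g_0$. This gives the second.
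\end{proof}

\subsection{The condition at $p$ for order $4$}\label{order4 at p}

The $\tau$-invariant classes in $H^2(\cB_{\Kb},\Z)$ are again the forms \eqref{hermitian}, now with $\Pf=ab-z\bar z$. All of them are algebraic, since $\tau$ acts on $H^{2,0}$ by $-1$. Hence $\iota$ identifies $D$ with a quotient of $\NS(\cB_{\Kb})^\tau$, changing the sign of $\Pf$. By Lemma \ref{classes}(4), the $w_x$ are the lifts of the classes of type 4A.

It follows also that $\fD'$ is the module of Hermitian forms modulo $4$ on $\fN'=\fM(T_2\cB)/2$. The identification $\fD[1/u]=\fD'[1/u]$ becomes $h=h'\circ g$, where
\[
g=\cM(\iota):\fN[1/u]\to\fN'[1/u].
\]
In the next statement $\Pf(h')$ is computed on $\cB$.

\begin{prop}\label{at 2}
Let $(h,h')\in\fD_W\oplus\fD'_W$ satisfy $\Pf(h)+\Pf(h')\equiv0\pmod4$ and $\Pf(h)\equiv0\pmod2$. Then $(h,h')\in\Lambda$ if and only if $h(m)=h'(m')$ for all $(m,m')\in\DD(\Gamma)$. In particular, $(0,d_x)\in\Lambda$ if and only if $x\in V^\circ$.
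\end{prop}
\begin{proof}
Let $\Lambda'$ be the module of all pairs that agree on $\DD(\Gamma)$. By Lemma \ref{closure}, every element of $\DD(\Gamma)$ lifts to the graph of $g$, so $\Lambda\subset\Lambda'$. The quadratic form $\Pf(h)+\Pf(h')$ vanishes on $\Lambda$. The quotient of $\fD\oplus\fD'$ by $\fD\cap\fD'$ has no $u$-torsion. So $\Lambda=(\fD\cap\fD')_W$ has the same length as $D$, namely $6$.

Put $\epsilon=1+\tau$, so that $\fN$ and $\fN'$ are free over $\kb[\![u]\!][\epsilon]/(\epsilon^2)$. Write $\det g=\beta+\epsilon\gamma$. Comparing Pfaffians shows that its norm $\beta^2+2(\beta\gamma+\gamma^2)$ is a unit of $\fS/4$. Hence $\beta$ is a unit and $\gamma$ is integral. After a change of basis, $\det g=1$. Then $\DD(\Gamma)$ is isotropic for the difference of the two determinant pairings. Having length $4$, it is its own annihilator. Put
\[
J=\DD(\Gamma)\cap\fN_W,\qquad J'=\DD(\Gamma)\cap\fN'_W.
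\]
It follows that $J$ and $J'$ are isotropic of equal length, at most $2$, and that $\DD(\Gamma)$ is the preimage of the graph of an isomorphism $J^\perp/J\cong J'^\perp/J'$.

If $J=0$, then $\Lambda'$ is a graph, so it has length $6$ and equals $\Lambda$. Otherwise we use coordinates $(a,b,z)$ for $h$, in a basis $e_1,e_2$ with $\epsilon e_1\in J$. Let $z_0\in\kb$ be the residue of $z$. We do the same for $h'$.

Suppose $J$ has length $1$. Then $h$ vanishes on $J$ exactly when $a=2a_1$, and such forms make up a module of length $5$. On $J^\perp/J$ they are given by
\[
h(se_1+t\epsilon e_2)=2(a_1s^2+z_0st+bt^2),
\]
which is twice an arbitrary quadratic form. Thus $\Lambda'$ has length $5+5-3=7$, and on it $z_0=0$ is equivalent to $z'_0=0$.

Suppose $J$ has length $2$, so that $\DD(\Gamma)=J\oplus J'$. Either $J=\epsilon\fN_W$, or we may assume that $e_1$ generates $J$. Vanishing on $J$ means that $a,b$ are even in the first case, and that $a=0$ in the second. Thus $\Lambda'$ has length $8$, with $z$ and $z'$ unrestricted.

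For either length, $\Pf(h)$ is congruent modulo $2$ to a unit times $z_0^2$ on $\Lambda'$, and similarly for $h'$. The submodule $\Lambda''\subset\Lambda'$ defined by $z_0=z'_0=0$ has length $6$. It contains every element of $\Lambda'$ satisfying the two congruences in the statement. Since $\Lambda$ is isotropic, $\Lambda\cap\Lambda''$ is cut out in $\Lambda$ by $z_0=0$ alone, and has length at least $5$. Let $\eta\in\Lambda''$ be the pair with $(a,b,z)=(0,0,\epsilon)$ and $h'=0$. It is orthogonal to $\Lambda''$, and its Pfaffian is twice a unit. Therefore $\Lambda''=(\Lambda\cap\Lambda'')\oplus\kb\eta$, and every isotropic element of $\Lambda''$ lies in $\Lambda$. This proves the first assertion.

Since $\cB$ is the square of an elliptic curve with an action of $R$, we may identify $\fN'_W$ with $V\otimes\kb$. Then $\DD(\spe(\iota C))=C\otimes\kb$ for every $\tau$-stable $C\subset V$, so $V^\circ=V\cap J'$. The form $d_x$ becomes a unit times $|\det(x,\cdot)|^2$. It vanishes on $J'^\perp$ if and only if $x\in J'$.
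\end{proof}

\section{Good reduction criterion}

\subsection{Potential good reduction}

The following is known for $|G|=2$ \cite{LS23,Mat23}, and for cyclic $G$ and ordinary $\Ab$ \cite{Zha26}. Our proof uses the classical family of deformations of lower weight of the singularity $y^2=x^3+t^7$.

\begin{thm}\label{potential}
For any $G$ and $p$, if $A$ has potential good reduction, then so does $X=\Kum(A,G)$.
\end{thm}
\begin{proof}
We freely replace $K$ by finite extensions.

\emph{Step 1: an equation.} The lattice $\NS(X_{\Kb})$ has rank at least $17$, and its discriminant group needs at most $5$ generators. So it has $U\oplus E_8$ as a direct summand \cite[Corollary 1.13.5]{Nik79}. Therefore $X$ has an elliptic fibration with a section and with a fibre of type $\mathrm{II}^*$, which we place at $t=\infty$. It has a Weierstrass equation
\[
F=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6-t^7=0,\qquad\deg a_j(t)\leq j.
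\]
Give $t,x,y$ the weights $6,14,21$. The polynomials of this shape form the affine space $\mathcal F$ of sums of $F_0=y^2-x^3-t^7$ and terms of lower weight. It is acted on by the $10$-dimensional group $\mathcal U$ of substitutions
\[
t\mapsto t+c,\qquad x\mapsto x+b_2(t),\qquad y\mapsto y+b_1(t)x+b_3(t),\qquad\deg b_j\leq j.
\]
Rescaling $t,x,y$ gives positive weights to the coordinates on $\mathcal F$ and on $\mathcal U$.

\emph{Step 2: a model.} We claim that $F$ can be chosen integral, with reduction $\overline F$ outside the orbit $\mathcal U(\kb)F_0$.

The stabilizer of $F_0$ in $\mathcal U(\kb)$ is trivial. Indeed, an element of it fixes the unique singular point of $F_0=0$, so $c=0$. It then fixes the cusp of the generic fibre and its tangent line, so all $b_j$ vanish. The orbit map is homogeneous, and is therefore finite over $\kb$. Hence there are ten homogeneous polynomials on $\mathcal F_{\kb}$ whose only common zero on the orbit is $F_0$. Lift them to homogeneous polynomials $f_1,\dots,f_{10}$ over $\cO_{\Kb}$.

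The functions $\gamma\mapsto f_j(\gamma F)$ on $\mathcal U$ have leading forms $f_j(\gamma F_0)$. These have no non-trivial common zero over $\kb$, hence none over $\Kb$. Ten hypersurfaces in a weighted projective $10$-space meet, and here they do not meet at infinity. So after a substitution we have $f_j(F)=0$ for all $j$. Also $F\neq F_0$, since $F_0$ defines a rational surface. Rescale so that $F$ is integral and $\overline F\neq F_0$. The $f_j$ vanish at $\overline F$, which proves the claim.

Let $\cY\to\mathbb P^1_{\cO_K}$ be the Weierstrass model defined by $F$, and put $Y=\cY_{\kb}$. By Artin's simultaneous resolution \cite{Art74}, it suffices to show that $Y$ has only rational double points.

\emph{Step 3: the special fibre.} Over $t=\infty$ the surface $Y$ has one singular point, of type $E_8$. Its affine part has finitely many singular points, because $F_0$ and its partial derivatives vanish together only at the origin. Thus $Y$ is normal. A normal Weierstrass surface, elliptic or quasi-elliptic, has only rational double points wherever its equation is minimal \cite[Chapter 4]{CDL}.

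Suppose that the equation is not minimal at some point, which we move to $t=0$. A substitution over $\kb[\![t]\!]$ then makes each $a_j$ divisible by $t^j$. Its truncation lies in $\mathcal U(\kb)$ and has the same effect. So we may assume that each $a_j$ is a constant times $t^j$. Then
\[
\overline F(t,t^2\xi,t^3\eta)=t^6\big(f(\xi,\eta)-t\big)
\]
for a Weierstrass cubic $f$ over $\kb$. This cubic is smooth or nodal, for if it were cuspidal, $\overline F$ would lie in the orbit of $F_0$.

The map $(\xi,\eta)\mapsto(t,x,y)=(f,f^2\xi,f^3\eta)$ is a birational morphism $\mathbb A^2\to Y$ contracting the curve $f=0$. Extend it to $\rho:\widetilde Y\to Y$, where $\widetilde Y\supset\mathbb A^2$ is smooth and proper. One fibre of $\rho$ has a component that is of genus one or has a node, so $H^0(Y,R^1\rho_*\Q_\ell)\neq0$. Since $H^1(\widetilde Y,\Q_\ell)=0$, the Leray spectral sequence gives a class
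\[
0\neq\kappa\in H^2(Y,\Q_\ell),\qquad\rho^*\kappa=0.
\]

\emph{Step 4: a contradiction.} First, $\kappa$ has non-zero image in $H^2(X_{\Kb},\Q_\ell)$. To see this, consider a strict localization of $\cY$ at a closed point. After any finite base extension it is a normal complete intersection of dimension $3$, smooth over the base along its punctured special fibre. Take a $\Z/\ell^m$-torsor on its generic fibre. After a further base extension, it extends to the punctured spectrum by Abhyankar's lemma and Zariski--Nagata purity. It is then trivial, by purity for complete intersections \cite[X.3.4]{SGA2}. So the nearby cycles satisfy $R^0\Psi=\Q_\ell$ and $R^1\Psi=0$, and $H^2(Y)$ injects into $H^2(\cY_{\Kb})$. The latter injects into $H^2(X_{\Kb})$, as $\cY_{\Kb}$ has rational double points.

Now choose a sequence of point blow-ups $\widetilde A\to A$ on which $q$ becomes a morphism. Choose a proper flat model $\cZ$ of $\widetilde A$ that maps to $\cA$ and to $\cY$, and on which the exceptional curves of $\widetilde A\to A$ extend to Cartier divisors. Since $\cA$ is smooth and proper, $H^2(\cZ_{\kb})\to H^2(\widetilde A_{\Kb})$ is onto. Each component of $\cZ_{\kb}$ has an alteration on which the map to $Y$ lifts to $\widetilde Y$. So the pullback of $\kappa$ has zero cup product with all of $H^2(\cZ_{\kb})$. By Poincar\'e duality, its image in $H^2(\widetilde A_{\Kb})$ is zero. This contradicts the injectivity of $H^2(X_{\Kb})\to H^2(\widetilde A_{\Kb})$.
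\end{proof}

\subsection{Arbitrary groups}

\begin{prop}\label{NS}
Let $\cX$ be a smooth model of $X$ over a finite extension of $K$. Then $\NS(\cX_{\kb})=N(A,G)$ inside $H^2(X_{\Kb},\Q_\ell(1))$.
\end{prop}
\begin{proof}
By Chow's lemma and de Jong's theorem, after enlarging $L$ there is a projective strictly semistable $\cZ/\cO_L$ with generically finite maps $f:\cZ\to\cA$ and $f':\cZ\to\cX$ such that $f'=qf$. For classes $a,b$ of degree $2$ on $\Ab$ and $\cX_{\kb}$, the integral of $f^*a\cup f'^*b$ over the generic fibre of $\cZ$ is the sum of its integrals over the components of $\cZ_{\kb}$. This holds in $\ell$-adic cohomology. It holds in crystalline cohomology because the Hyodo--Kato isomorphism is functorial and compatible with Poincar\'e duality \cite{HK94,EY}.

Thus the cycle $(f,f')_*[\cZ_{\kb}]/\deg f$ induces $q^*$ and $q_*$ on all $\ell$-adic cohomology groups and on $D_{\mathrm{cris}}$. A correspondence preserves divisor classes. Hence
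\[
\NS(\cX_{\kb})_\Q=\NS(\Ab)^G_\Q\oplus\Pi_\Q,
\]
compatibly with all these realizations.

On a K3 or abelian surface over $\kb$, a rational divisor class is integral if and only if its $\ell$-adic and crystalline classes are all integral. This follows from the Kummer sequence and, at $p$, from the injectivity of $\NS/p\to H^2_{\mathrm{dR}}$ \cite{Del81}. By \eqref{glue}, integrality away from $p$ is condition (1) of Definition \ref{lattice}. By \eqref{glue} and \eqref{kernel}, $\fM(H^2(X_{\Kb},\Z_p(1)))$ is the preimage in $\fM(Q_p)\oplus(\Pi^*\otimes\fS)$ of the diagonal copy of $\fD\cap\fD'$. Its reduction $H^2_{\mathrm{cris}}(\cX_{\kb}/W)(1)$ is therefore the preimage of $\Lambda$. This is condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Part (2) and the description of the lattice follow from Lemma \ref{unramified}, Theorem \ref{potential}, and Propositions \ref{chamber} and \ref{NS}.

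Suppose that $K=K(A[12])$, and choose $m\in\{3,4\}$ prime to $p$. Since $A[m]$ is rational, $A$ has good reduction. The group $G_K$ acts on $\NS(\Ab)$ through a finite quotient and trivially modulo $m$, hence trivially. The points with non-trivial stabilizer lie in $A[2]\cup A[3]$. The characters of their stabilizers take values in the twelfth roots of unity, which lie in $K$. So $G_K$ acts trivially on $S$ and on $N(A,G)$, and (2) applies.
\end{proof}

\subsection{Cyclic groups: first reductions}

We turn to Theorem \ref{main}. Suppose first that $A$ has good reduction. The points outside $V$ with non-trivial stabilizer have order prime to $p$, so they are unramified. Hence inertia acts trivially on $S$ if and only if it fixes $\zeta_n$ and every $\tau$-orbit in $V$. An $R$-linear automorphism of $V$ fixing every orbit is a power of $\tau$. With Lemma \ref{unramified}, this proves the last sentence of the theorem.

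From now on we assume only that $H^2(X_{\Kb},\Q_\ell)$ is unramified. By Theorem \ref{general}, it suffices to prove two equivalences for $N=N(A,G)$:
\begin{itemize}
\item condition (a) holds if and only if $N$ has no traceless root $(0,r)$;
\item condition (b) holds if and only if $N$ has no traceless root $(v,r)$ with $v\neq0$.
\end{itemize}

\subsection{Condition (a)}

A root in $\Sigma$ is never traceless, since $G_K$ permutes $S$. So we need only consider the roots of Lemma \ref{short}. If $V^\circ=0$, none of them lies in $N$, by Lemma \ref{classes} and Propositions \ref{at p} and \ref{at 2}. Assume therefore that $V^\circ\neq0$.

\subsubsection{Orders $3$ and $6$, $p=3$}

The roots in question are those of type 3A or 6C with $C(r)=V^\circ$.

If $\omega\notin K$, take $r=\sum\mu_x$. The sum is over the three points of $V^\circ$ if $n=3$, and over the three lines other than $V^\circ$ if $n=6$. An element moving $\omega$ sends $r$ to $-r$, so $r$ is traceless.

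Suppose that $\omega\in K$ and that $V^\circ$ has no stable complement. By Maschke's theorem some $\sigma\in G_K$ acts on $V$ as a transvection. It permutes cyclically the three points of a coset of $V^\circ$, and also the three lines other than $V^\circ$. Place the three vectors \eqref{weights} at the corresponding three $A_2$, one at each. The resulting root has $\sigma$-orbit of sum $0$.

Finally, suppose that $\omega\in K$ and that there is a stable complement $C$. The roots involving the $A_5$ are fixed by $G_K$. Any other root $r$ has exactly one singular point $x$ in its support that comes from $C$. The component at $x$ of a conjugate of $r$ is either $0$ or that of $r$. So $r$ is not traceless.

\subsubsection{Order $4$, $p=2$}

Put $C=V^\circ\cap A[1-\tau]\neq0$. A root of type 4B or 4C lies in $N$ if and only if $x\in C$. In particular $C$ is $G_K$-stable, because $N$ is. For the $A_3$ at $y$, with curves $E_1,E_2,E_3$, the vectors $\mu_y^\pm=(E_1\pm E_3)/2$ are shortest vectors of class $2$.

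If $\sigma y\neq y$ for some $y\in A[1-\tau]$, then $\sigma y-y\in C$, and $\mu_y^+-\mu_{\sigma y}^+$ is a traceless root of $N$. If $G_K$ fixes $A[1-\tau]$ but not $i$, then $\mu_0^-+\mu_x^-$ is one, for $0\neq x\in C$.

Suppose that $G_K$ fixes both. It then fixes every curve of every $A_3$, so no root of type 4B or 4D is traceless. The roots of type 4C are the half-sums, with arbitrary signs, of the four curves not over $x$. One of them is traceless exactly when all orbits on these four curves have even size. As the orbits have size at most $2$, this means that none of the four is fixed. The four curves correspond to the $\tau$-stable subgroups of order $4$ not containing $x$. This gives (2a).

\subsubsection{Order $6$, $p=2$}

The roots in question have type 6D and $C(r)=V^\circ$. Those involving the $A_5$ have a non-zero component on the $G_K$-fixed curve indexed by $V^\circ$, so they are not traceless. As above, one of the others is traceless exactly when all orbits on the four remaining lines have even size. This means that none of these lines is fixed, that is, $V^\circ$ has no $G_K\times\langle\tau\rangle$-stable complement. Since $\tau$ has order $3$ on $V$, any $G_K$-equivariant splitting can be averaged to a $\tau$-equivariant one. This gives (3a).

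\subsection{Condition (b)}

Let $(v,r)$ be a traceless root with $v\neq0$. Then $v$ is orthogonal to a polarization of $A$, so $v^2<0$. Hence $r^2>-2$, and Lemma \ref{short} leaves the following cases.
\[
\begin{array}{c|c|cc|ccc}
n&3&4&4&6&6&6\\ \hline
r&0&0&\mathrm{4A}&0&\mathrm{6A}&\mathrm{6B}\\
v^2&-6&-8&-4&-12&-6&-4
\end{array}
\]
For $n=6$ and $p=3$, the values $-12$ and $-4$ cannot occur: the condition at $\ell=2$ would give $v\in2Q_2$, and so $8\mid v^2$. For $n=6$ and $p=2$, the value $-6$ cannot occur. Indeed, the condition at $\ell=3$ would give $a,b\in3\Z_3$ and $z=\sqrt{-3}\,z'$, and then $\Pf(v)=-3$ would force the impossible congruence $z'\bar z'\equiv-1\pmod3$.

\subsubsection{Ordinary reduction}

Suppose that $\Ab$ is ordinary. Choose an $R\otimes\Z_p$-basis of $T_pA$ whose first vector spans the connected part. The filtration $\{a=z=0\}\subset\{a=0\}\subset Q_p[1/p]$ is $G_L$-stable. Its graded pieces are $\Q_p(1)$, a trivial representation, and $\Q_p(-1)$. For $v\in\NS(\Ab)^\tau$, the Frobenius-fixed vector $c_1(v)$ therefore lies in $D_{\mathrm{cris}}(\{a=0\})$, and it maps to an element of the trivial piece itself. So $\Pf(v)=z\bar z$ is a norm from $\Q_p(\zeta_n)$.

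But $-3$ is not a norm from $\Q_3(\omega)$. Neither $-4$ nor $-2$ is a norm from $\Q_2(i)$, and neither $-6$ nor $-2$ is a norm from $\Q_2(\omega)$. Hence (b) holds, and there is no traceless root with $v\neq0$.

\subsubsection{The cases $p=3$ and $n=4$}

For $n=3$, Proposition \ref{at p} says that $(v,0)\in N$ if and only if $Z\subset\ker\phi_v$. This gives (1b).

A vector of type 4A or 6A has the form $\pm(E\pm E')/2$. It is traceless for some choice of sign exactly when $E$ and $E'$ are conjugate.

For $n=4$, Proposition \ref{at 2} applies to $(v,0)$ when $v^2=-8$, and to $(v,w_x)$ when $v^2=-4$. It says that the corresponding root lies in $N$ if and only if the two classes match. This gives (2b).

For $n=6$ and $p=3$, let $v^2=-6$ and let $r$ have type 6A. The condition at $p$ is $Z\subset\ker\phi_v$. The form $h_v$ is non-degenerate on $A[2]$. By Lemma \ref{classes}(2), the condition at $\ell=2$ says that $E,E'$ are indexed by the two lines on which it is non-zero. This gives (4b).

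\subsubsection{Order $6$, $p=2$}

Assume that $\Ab$ is supersingular, and put
\[
N_Z=\{v\in\NS(\Ab)^\tau:Z\subset\ker\phi_v\}.
\]
The next lemma includes a case of order $3$, for use in Section \ref{examples}.

\begin{lem}\label{NZ}
Suppose that $(n,p)=(6,2)$, or that $n=3$ and $\tau$ acts non-trivially on $\Lie\Ab$. Then $N_Z(1/p)\cong U(m)\oplus A_2$ with $m\in\{1,2\}$. If $n=3$, then $m=1$.
\end{lem}
\begin{proof}
On a supersingular abelian surface, $\NS\otimes\Z_\ell$ is all of $H^2(\Z_\ell(1))$, and $\NS\otimes\Z_p$ is the Frobenius-fixed part of $H^2_{\mathrm{cris}}(1)$. So $N_Z$ has signature $(1,3)$, and $N_Z\otimes\Z_\ell=Q_\ell$ has discriminant $-3$. It suffices to prove the assertion over $\Z_p$. Indeed, Milgram's formula then determines the discriminant form, and \cite[Corollary 1.13.3]{Nik79} determines the lattice.

The group $Z\neq0$ is generated by copies of $\alpha_p$, so $Z\cong\alpha_p^m$ with $m\in\{1,2\}$. Let $M$ be the Dieudonn\'e module of $\Ab$, with operators $\mathsf F,\mathsf V$, and let $M'\supset M$ be that of $\Ab/Z$. If $m=1$, an alternating form that is integral on $M'\times M$ is integral on $M'\times M'$. So in that case $N_Z(1/p)=\NS(\Ab/Z)^\tau$. Let $E/\kb$ be the supersingular elliptic curve, and $\zeta$ an automorphism of it of order $n$. For $\tau=(\zeta,\zeta)$ we have $\NS(E^2)^\tau=U\oplus A_2$.

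Let $n=3$. Then $\Ab[\alpha]$ has a one-dimensional Lie algebra, so $m=1$. The operator $\theta=\alpha^{-1}\mathsf V$ has slope $0$, and $(M+\theta M)/M$ has length $1$. As $\theta$ fixes a vertex of the tree of $W[\omega]$-lattices, it fixes the midpoint $M+\theta M$ between $M$ and $\theta M$. This midpoint is thus a Dieudonn\'e module, so it equals $M'$. It has a basis fixed by $\theta$. Hence $M'$ is the Dieudonn\'e module of $E^2$ with $\tau=(\zeta,\zeta)$, as required.

Let $p=2$. Both $\mathsf F$ and $\mathsf V$ map each eigenspace $M_1,M_2$ of $\tau$ into the other, with colength $1$. If $m=1$, say $M'=M_1'\oplus M_2$, then $\mathsf FM'=\mathsf VM'=2M'_1\oplus M_2$. If $m=2$, then $\mathsf FM=\mathsf VM$. A module on which $\mathsf F$ and $\mathsf V$ have the same image is spanned by $\ker(\mathsf F+\mathsf V)$. This kernel has a basis of eigenvectors of $\tau$ over the maximal order $W(\F_4)[\mathsf F]$. So for $m=1$, the module $M'$ is that of $E^2$ with $\tau=(\zeta,\zeta)^{\pm1}$, as required. For $m=2$, the module $M$ is that of $E^2$ with $\tau=(\zeta,\zeta^{-1})$. Then $\NS(E^2)^\tau=U\oplus A_2(2)$, where $A_2(2)$ consists of the $\Z[\zeta]$-multiples of the Frobenius of $E$. The group $Z$ is the kernel of Frobenius, and the condition $Z\subset\ker\phi_v$ cuts out $U(4)\oplus A_2(2)$.
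\end{proof}

Both lattices are known to be reflective \cite{Vin07}. We need the following consequence.

\begin{lem}\label{rotation}
Let $m\in\{1,2\}$. Let $\sigma$ be an isometry of $U(m)\oplus A_2$ of prime order and determinant $1$ that fixes a vector of positive square. Then $\sigma$ has order $2$ or $3$. Moreover, there is a vector $v$ whose $\sigma$-orbit has sum $0$ and for which one of the following holds:
\begin{enumerate}
\item $v^2=-2$;
\item $m=2$, $v^2=-6$, and all inner products with $v$ are divisible by $3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e,f$ and $a_1,a_2$ be the standard bases of $U(m)$ and $A_2$. Put
\[
v_1=f-e,\qquad v_2=e-a_1-a_2,\qquad v_3=a_1,\qquad v_4=a_2-a_1.
\]
Their squares are $-2m,-2,-2,-6$, and the reflections $s_j$ in them preserve the lattice. Consecutive mirrors meet at angles $\pi/(m+2)$, $\pi/3$, $\pi/6$, and the other pairs are orthogonal. They bound a hyperbolic simplex of finite volume whose only ideal vertex is $e$. So any isometry preserving the positive cone is the product of an element of $\langle s_1,\dots,s_4\rangle$ and an isometry fixing $e$.

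The stabilizer of $e$ is an extension of $\mathrm O(A_2)=\langle s_3,s_4\rangle$ by the Eichler transvections with parameter $\lambda\in A_2^*$ satisfying $m\lambda\in A_2$, that is, $\lambda\in A_2$. It is therefore $\langle s_2,s_3,s_4\rangle$. Thus $\sigma$ lies in the reflection group. It is a rotation about a geodesic, so it is conjugate into some $\langle s_j,s_{j'}\rangle$ with $j\neq j'$. Its order is then $2$ or $3$, and the corresponding conjugates of $v_j$ and $v_{j'}$ have orbit sum $0$. One of these two has the required form.
\end{proof}

These hypotheses apply to the elements of $G_K$ acting on $N_Z$ with prime order. Indeed, they fix a polarization. Also $Q_\ell\otimes\overline{\Q}_\ell(-1)$ is the tensor product of the two eigenspaces of $\tau$ in $H^1$, so $\det Q_\ell=(\det H^1)^{\otimes2}(4)$ is trivial.

We can now prove the equivalence for (3b). If $G_K$ acts trivially on $\NS(\Ab)^\tau$, no $v\neq0$ is traceless. Otherwise choose $\sigma\in G_K$ acting on it with prime order, and let $v\in N_Z$ be given by Lemma \ref{rotation}. We compute squares on $\Ab$. In case (2) of the lemma, $v^2=-12$ and $v\in Q'_3$. Then $(v,0)$ is a traceless root of $N$, by Proposition \ref{at p}.

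In case (1), $v^2=-4$. By Lemma \ref{classes}(3), there is a unique $r=\mu_x-\mu_y$ with $[r]=\delta(v)$ in $D\otimes\Z_3$, and $(v,r)$ is a root of $N$. If $\sigma$ has order $2$, then $\sigma v=-v$, and $\sigma r=-r$ by uniqueness. So $(v,r)$ is traceless.

If $\sigma$ has order $3$, replace it by $\sigma^4$. It then fixes $\omega$, and permutes the four $A_2$ trivially or by a $3$-cycle. If it fixes neither $x$ nor $y$, then $(v,r)$ is traceless. If it fixes both, then $(v-\sigma v,0)$ is a traceless root of $N$. If it fixed exactly one, then $r+\sigma r+\sigma^2r$ would be congruent modulo $\Sigma$ to a root of type 6C. Its class would be non-zero, contradicting $v+\sigma v+\sigma^2v=0$. The proof of Theorem \ref{main} is complete.\qed

\begin{rem}\label{recover}
If $\Ab$ is ordinary, then $V^\circ$ is the kernel $C$ of reduction. This is clear for $n=3,6$. For $n=4$, the closure of $C$ is multiplicative, so by Cartier duality $\iota^{-1}:\iota C\to C$ extends to the closures. The extension is zero on the special fibre, as $\Bb$ is supersingular. Thus $C\subset V^\circ$, and $|V^\circ|\leq4$ by the proof of Proposition \ref{at 2}. When $A$ has good ordinary reduction, (a) makes $V$ and $K(\zeta_n)$ unramified. So Theorem \ref{main} specializes to Theorem \ref{zhao}.
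\end{rem}

\section{Examples}\label{examples}

\subsection{Squares of supersingular elliptic curves}

For order $3$, condition (b) often takes the same simple form as in (3b).

\begin{prop}\label{simple}
Suppose that $n=p=3$, that $\Ab$ is supersingular, and that $\tau$ acts non-trivially on $\Lie\Ab$. Then \textup{(1b)} holds if and only if $G_K$ acts trivially on $\NS(\Ab)^\tau$.
\end{prop}
\begin{proof}
The classes excluded by (1b) are the traceless roots of $N_Z(1/3)$. Apply Lemmas \ref{NZ} and \ref{rotation} with $m=1$.
\end{proof}

Let $E/K$ have good supersingular reduction, with special fibre $E_k$, and let $A=E\times E$. The automorphisms
\[
\tau_3(P,P')=(-P-P',P),\qquad\tau_6(P,P')=(P+P',-P)
\]
have orders $3$ and $6$. For ordinary $E$ they are treated in \cite[\S5.1]{Zha26}. Let $C\subset E[p](\Kb)$ be the subgroup on which $\nu$ is not minimal. This is the canonical subgroup if there is one, and $0$ otherwise.

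\begin{prop}
Let $p=3$ and $\tau=\tau_3$, or let $p=2$ and $\tau=\tau_6$. Then $\Kum(A,\langle\tau\rangle)$ has good reduction if and only if all of the following hold:
\begin{enumerate}
\item $E[p](\Kb)$ is unramified;
\item every endomorphism of $E_{\kb}$ is defined over $k$;
\item if $C\neq0$, then $\zeta_p\in K$ and $C$ has a $G_K$-stable complement.
\end{enumerate}
\end{prop}
\begin{proof}
The pair $(V,V^\circ)$ is $(E[p],C)$ for $p=3$, and $(E[p]\otimes\F_4,C\otimes\F_4)$ for $p=2$. So (1) is the unramifiedness condition, and (3) is condition (a). We have $H^2(A_{\Kb},\Q_\ell)^\tau\cong H^1(E_{\Kb},\Q_\ell)^{\otimes2}$. Hence $\NS(\Ab)^\tau$ and $\End(E_{\kb})$ become isomorphic Galois modules over $\Q_\ell$. As $\tau_3$ is non-trivial on $\Lie\Ab$, (2) is condition (b) in both cases.
\end{proof}

\subsection{Two differences from the ordinary case}

\begin{exmp}\label{new obstruction}
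Fix one of the four pairs $(n,p)$. Let $E$ be an elliptic curve over a finite extension $K$ of $\Q_p$, with complex multiplication by $\Z[\zeta_n]$ over $K$ and with $E[12]$ rational. It has good supersingular reduction. Let $\chi:G_K\to\langle\zeta_p\rangle\subset\Z[\zeta_n]^\times$ be an unramified character, and put
\[
A=E\times E^\chi,\qquad\tau=(\zeta_n,\zeta_n^{-1}).
\]
The group scheme $\cA[\alpha]$ over $\cO_K$, with its action of $\tau$, does not depend on $\chi$. The cohomology of $X$ is unramified, and (a) holds. For $\chi=1$, the surface $X$ has good reduction by Theorem \ref{general}(1). We show that (b) fails for $\chi\neq1$.

An endomorphism $f$ of $E_{\kb}$ with $f\zeta_n=\zeta_n^{-1}f$ gives a class $v_f\in\NS(\Ab)^\tau$ that is trivial on both factors. It satisfies $v_f^2=-2\deg f$ and $\ker\phi_{v_f}=\ker f\times\ker f^\vee$. The group $G_K$ acts on these classes through $\chi$, so they are traceless. This already violates (3b).

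In the other three cases there is an automorphism $j$ of $E_{\kb}$ with $j\zeta_n=\zeta_n^{-1}j$. For $n=4$, the class $v_{2j}$ has square $-8$. It matches $0$, because the values of $h_{v_j}$ are traces and so are even. For $p=3$, the class $v_{\alpha j}$ has square $-6$ and kernel $\Ab[\alpha]\supset Z$. If $n=6$, its Hermitian form vanishes on the two coordinate lines of $A[2]$, and $G_K$ permutes the other three lines transitively. So (2b), (1b) and (4b) all fail.
\end{exmp}

\begin{exmp}\label{no twist}
Let $E_0/\Q_3^{\mathrm{nr}}$ have good supersingular reduction, and let $K$ be the extension of $\Q_3^{\mathrm{nr}}$ of degree $4$. It contains $\omega$. The Galois group of $\Q_3^{\mathrm{nr}}$ acts on $E_0[3]$ through a fundamental character of order $8$. So $G_K$ acts through a non-trivial character $\chi$ with values $\pm1$.

Take $A=E_0^\chi\times E_0^\chi$ and $\tau=\tau_3$. Then $G_K$ acts trivially on $V\cong E_0^\chi[3]$ and on $H^2(A_{\Kb},\Q_\ell(1))$. By Theorem \ref{main}, $X$ has good reduction. But inertia acts on $H^1(A_{\Kb},\Q_\ell)$ through $\chi$, and $-1\notin\langle\tau\rangle$. So no twist of $A$ by a cocycle with values in $\langle\tau\rangle$ has good reduction. The twisting argument of \cite[\S2.4]{Zha26}, which for $n=3$ uses a non-zero fixed point on $\Ab$, thus does not extend to the supersingular case.
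\end{exmp}

\begin{thebibliography}{BMS18}
\bibitem[Art74]{Art74} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974).
\bibitem[Ber88]{Ber88} J. Bertin, \emph{R\'eseaux de Kummer et surfaces K3}, Invent. Math. 93 (1988).
\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[CLL19]{CLL19} B. Chiarellotto, C. Lazda and C. Liedtke, \emph{A N\'eron--Ogg--Shafarevich criterion for K3 surfaces}, Proc. Lond. Math. Soc. 119 (2019). Numbering as in arXiv:1701.02945.
\bibitem[CDL25]{CDL} F. Cossec, I. Dolgachev and C. Liedtke, \emph{Enriques Surfaces I}, second edition, Springer, 2025.
\bibitem[Del81]{Del81} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868, Springer, 1981.
\bibitem[EY20]{EY} V. Ertl and K. Yamada, \emph{Poincar\'e duality for rigid analytic Hyodo--Kato theory}, arXiv:2009.09160.
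\bibitem[Gon26]{Gon26} A. Gonzalez-Hernandez, \emph{The classification of generalised Kummer surfaces in positive characteristic}, arXiv:2608.21534.
\bibitem[HK94]{HK94} O. Hyodo and K. Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque 223 (1994).
\bibitem[Ito17]{Ito} K. Ito, \emph{On the supersingular reduction of K3 surfaces with complex multiplication}, arXiv:1710.00225.
\bibitem[IIK21]{IIK21} K. Ito, T. Ito and T. Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021). Numbering as in arXiv:1809.09604.
\bibitem[Kat87]{Kat87} T. Katsura, \emph{Generalized Kummer surfaces and their unirationality in characteristic $p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987).
\bibitem[Kis10]{Kis10} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).
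\bibitem[LS23]{LS23} C. Lazda and A. Skorobogatov, \emph{Reduction of Kummer surfaces modulo $2$ in the non-supersingular case}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023), Article 10.
\bibitem[Lub79]{Lub79} J. Lubin, \emph{Canonical subgroups of formal groups}, Trans. Amer. Math. Soc. 251 (1979).
\bibitem[Mat23]{Mat23} Y. Matsumoto, \emph{Supersingular reduction of Kummer surfaces in residue characteristic $2$}, arXiv:2302.09535.
\bibitem[Nik79]{Nik79} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).
\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[Vin07]{Vin07} E. Vinberg, \emph{Classification of $2$-reflective hyperbolic lattices of rank $4$}, Trans. Moscow Math. Soc. (2007).
\bibitem[Zha26]{Zha26} T. Zhao, \emph{The good reduction of generalized Kummer surfaces in the non-supersingular case}, arXiv:2608.06323.
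\end{thebibliography}

\end{document}
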